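\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\pen}{\circ \! |\! \circ}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\pf}[1]{\medskip\noindent\textbf{#1:}}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\title{Adsorption of Quenched Lattice Trees and Animals in Two Dimensions and in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the adsorption of a branched lattice polymer whose abstract graph is quenched, having been taken from a uniformly random lattice tree or lattice animal with $N$ sites. Madras proved that a positive fraction of the sites stays off the surface however strong the attraction is. He conjectured that these polymers never adsorb in two dimensions, and that they do adsorb in three or more. We prove the first conjecture. In all sufficiently high dimensions, we prove the second conjecture for trees and disprove it for animals. These results hold for both penetrable and impenetrable surfaces. The intermediate dimensions remain open. Along the way we show that, in every dimension $d\geq 2$, a random lattice tree has graph diameter at most $N^{0.97}$ and a random lattice animal has graph diameter $o(N)$, with high probability.
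\end{abstract}

\section{Introduction}

A branched polymer that forms in solution and later meets an attracting surface can bend, but it cannot rearrange its bonds. Madras \cite{M22} modelled this situation as follows. Draw a lattice tree or lattice animal with $N$ sites uniformly at random, and keep only its abstract graph. Then embed this graph in the lattice again, giving an embedding the weight $e^{\beta\sigma}$, where $\sigma$ is its number of sites in the surface. This is the model with \textit{quenched} topology. In the older \textit{annealed} model, all polymers of size $N$ compete with the weights $e^{\beta\sigma}$, whatever their graphs.

In the annealed model, the fraction of sites in the surface tends to 1 as $\beta\to\infty$. Theorem 2.6 of \cite{M22} shows that quenched trees and animals instead satisfy
\begin{equation}\label{eq.old}
\lim_{\beta\to\infty}\limsup_{N\to\infty}\frac{E^Q_\beta(\sigma)}{N}\;<\;1 .
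\end{equation}
It does not say whether the left side is positive, that is, whether these polymers adsorb at all. Madras conjectured that the quenched critical point $\beta_c^Q$ is infinite in two dimensions (Conjecture 2.12 of \cite{M22}), and finite in every dimension $d\geq3$ (Section 1 of \cite{M22}). We prove the following, for both penetrable and impenetrable surfaces.
\\
$\bullet$ In two dimensions, the left side of (\ref{eq.old}) is 0 and $\beta_c^Q=\infty$, for both trees and animals. Thus the first conjecture is true.
\\
$\bullet$ For trees in high dimensions, the left side of (\ref{eq.old}) is positive and $\beta_c^Q<\infty$, as conjectured.
\\
$\bullet$ For animals in high dimensions, the left side of (\ref{eq.old}) is 0 and $\beta_c^Q=\infty$. Thus the second conjecture is false for animals. The reason is that animals counted by sites, as in \cite{M22}, have a surface tension in high dimensions.

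We do not decide the remaining dimensions, which include $d=3$.

Madras observed that the two-dimensional conjecture would follow from a sublinear bound on the expected graph diameter. Simulations quoted in \cite{M22} suggest a diameter near $N^{0.75}$ for trees, but we know of no earlier proof of an $o(N)$ bound in low dimensions. We prove one for animals, and a power-law bound for trees. The closest earlier results concern the displacement of the self-avoiding walk. It is $o(N)$ by Duminil-Copin and Hammond \cite{DH}, and $O(N e^{-c\log^*N})$ by Arik\"ok, Panagiotis, Pischke and Powell \cite{APPP}. Our method is different. We cut a long polymer into many pieces, and apply to each piece the polynomial upper bound of Madras \cite{M95} on the number of polymers. The main task is to show that little information is needed to reassemble the pieces.

Our treatment of high-dimensional animals borrows the notion of stable contours from Pirogov--Sinai theory \cite{Z}. We replace the usual cluster expansion by an entropy inequality of Shearer type \cite{CGFS}. The resulting bound is analogous to the surface-order decay of finite clusters in supercritical percolation \cite{KS}. For high-dimensional trees we rely on lace expansion results of Hara and Slade \cite{HS90,HS92}.

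Section \ref{sec.models} defines the models and states the results. Section \ref{sec.general} contains general lemmas. Section \ref{sec.diam} bounds the diameter and settles two dimensions. Sections \ref{sec.animals} and \ref{sec.trees} treat animals and trees in high dimensions. These three sections can be read independently of one another. Section \ref{sec.disc} discusses what remains open.

\section{Models and Results}\label{sec.models}

\subsection{The quenched model}

We work in the hypercubic lattice $\mathbb{L}^d$, $d\geq2$, with unit vectors $e^{(1)},\ldots,e^{(d)}$. An \textit{animal} is a finite connected subgraph of $\mathbb{L}^d$, and a \textit{tree} is an animal without cycles. We write $|\rho|$ and $\|\rho\|$ for the numbers of sites and edges of $\rho$, and $\diam\rho$ for its diameter in its own graph metric.

Let $\mathcal{P}$ stand for animals ($\mathcal{A}$) or trees ($\mathcal{T}$). The set $\mathcal{P}_N^{\pen}$ consists of the $N$-site polymers that contain the origin, and $\mathcal{P}_N^+$ consists of those among them that lie in $\{x_1\geq0\}$. These sets describe a penetrable and an impenetrable surface respectively, and $X$ will denote either $\pen$ or $+$. The set $\overline{\mathcal{P}}_N$ consists of the $N$-site polymers whose lexicographically smallest site is the origin. Its cardinality is $p_N$, also written $a_N$ or $t_N$. The growth constant of the class under discussion is $\lambda=\lim p_N^{1/N}$.

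Let $\sigma(\rho)$ be the number of sites of $\rho$ in the surface $\{x_1=0\}$. Let $\mathcal{P}_N^X[\rho]$ be the set of members of $\mathcal{P}_N^X$ that are isomorphic to $\rho$ as graphs. Write $\Pr_0$ and $E_0$ for probability and expectation when $\rho$ is uniform on $\mathcal{P}_N^X$. The quenched free energy and the quenched mean number of visits to the surface are
\[
F_N^Q(\beta)=\frac1N\,E_0\log\sum_{\psi\in\mathcal{P}_N^X[\rho]}e^{\beta\sigma(\psi)},
\qquad
E_\beta^Q(\sigma)=N\,\frac{d}{d\beta}F_N^Q(\beta).
\]
Following \cite{M22}, we let $\beta_c^Q(\mathcal{P}^X)$ be the supremum of the values of $\beta$ for which $F_N^Q(\beta)-F_N^Q(0)\to0$. The annealed critical point $\beta_c(\mathcal{P}^X)$ is the supremum of the values of $\beta$ for which $N^{-1}\log\sum_{\psi\in\mathcal{P}_N^X}e^{\beta\sigma(\psi)}\to\log\lambda$.

\subsection{Results}

\begin{thm}\label{thm.main}
There is a $d_0$ such that the following hold for $X=\pen$ and for $X=+$.
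\\
(a) For trees and animals in $d=2$,
\begin{equation}\label{eq.noads}
\lim_{N\to\infty}\,\sup_{\beta\in\mathbb{R}}\frac{E_\beta^Q(\sigma)}{N}=0
\qquad\hbox{and}\qquad \beta_c^Q(\mathcal{P}^X)=\infty .
\end{equation}
For trees, moreover, $\sup_\beta E_\beta^Q(\sigma)=O(N^{0.97})$.
\\
(b) For animals in $d\geq d_0$, Equation (\ref{eq.noads}) holds.
\\
(c) For trees in $d\geq d_0$, we have $\beta_c^Q(\mathcal{T}^X)<\infty$ and
\[
\lim_{\beta\to\infty}\liminf_{N\to\infty}\frac{E_\beta^Q(\sigma)}{N}\;>\;0 .
\]
When $X=\pen$, this limit tends to 1 as $d\to\infty$.
\end{thm}

Each part rests on a result about polymers in the bulk. Part (a) comes from the following theorem.

\begin{thm}\label{thm.diam}
Let $d\geq2$.
\\
(a) There are $C,c>0$ such that lattice trees satisfy
\[
\Pr{}_0(\diam\rho\geq N/K)\;\leq\;\exp\left(C\log^2N-cN/K^{31}\right)
\]
for all $N\geq2$ and $1\leq K\leq N$. In particular, $E_0(\diam\rho)=O(N^{0.97})$.
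\\
(b) For every $\epsilon>0$ there is a $c>0$ such that lattice animals satisfy $\Pr_0(\diam\rho\geq\epsilon N)\leq e^{-cN}$ for all large $N$.
\end{thm}

Part (b) of Theorem \ref{thm.main} comes from a surface-order correction to the number of animals.

\begin{thm}\label{thm.surface}
For each sufficiently large $d$ there is a $c>0$ such that
\[
a_n\;\leq\;\lambda^n\exp\left(-c\,n^{(d-1)/d}\right)\qquad\hbox{for all }n\geq1 .
\]
\end{thm}

The proof also disproves, for high-dimensional animals, the belief recorded in \cite{M22} that the annealed critical point at a penetrable surface is 0.

\begin{cor}\label{cor.annealed}
For all sufficiently large $d$, we have $\beta_c(\mathcal{A}^{\pen})\geq1/4$.
\end{cor}

For part (c), define
\[
\Sigma^X(\rho)=\max\{\sigma(\psi):\psi\in\mathcal{P}_N^X[\rho]\}.
\]
Clearly $\Sigma^+\leq\Sigma^{\pen}$.

\begin{thm}\label{thm.flat}
For every $\epsilon>0$ and all sufficiently large $d$,
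\[
\liminf_{N\to\infty}\frac1{t_N}\sum_{\rho\in\overline{\mathcal{T}}_N}\frac{\Sigma^+(\rho)}{N}\;\geq\;1-\epsilon .
\]
\end{thm}

\section{Proofs of general properties}\label{sec.general}

Our first lemma reduces Theorem \ref{thm.main} to estimates of $\alpha_N:=E_0(\Sigma^X)/N$.

\begin{lem}\label{lem.alpha}
For all real $\beta$, we have $E_\beta^Q(\sigma)\leq N\alpha_N$ and $|F_N^Q(\beta)-F_N^Q(0)|\leq|\beta|\alpha_N$. For $\beta>0$,
\[
\frac{E_\beta^Q(\sigma)}{N}\;\geq\;\frac{F_N^Q(\beta)-F_N^Q(0)}{\beta}\;\geq\;\alpha_N-\frac{\log|\mathcal{P}_N^X|}{\beta N}.
\]
\end{lem}
\textbf{Proof:} The derivative of $F_N^Q$ lies in $[0,\alpha_N]$, which gives the first two bounds. The next inequality holds by convexity. For the last, the average of $e^{\beta\sigma}$ over $\mathcal{P}_N^X[\rho]$ is at least $e^{\beta\Sigma^X(\rho)}/|\mathcal{P}_N^X|$. \done

Each translation class has between 1 and $N$ representatives in $\mathcal{P}_N^X$. Hence every translation-invariant property $\mathcal{E}$ satisfies
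\begin{equation}\label{eq.transfer}
\Pr{}_0(\mathcal{E})\;\leq\;N\,|\mathcal{E}\cap\overline{\mathcal{P}}_N|\,/\,p_N .
\end{equation}

The next lemma is a weak form of the bound of Madras \cite{M95}. We recall his argument.

\begin{lem}\label{lem.madras}
For trees and for animals, $p_n\leq\lambda^n/\sqrt{2n}$.
\end{lem}
\textbf{Proof:} Let $A,B\in\overline{\mathcal{P}}_n$. By the Loomis--Whitney inequality, there is an $i$ such that $A$ meets at least $\sqrt n$ lattice lines parallel to $e^{(i)}$. Put the smallest site of $B$ on one of these lines, far away in the direction $e^{(i)}$. Slide $B$ towards $A$, stop one step before they overlap, and join them by an edge parallel to $e^{(i)}$. This is the only edge whose removal splits the result into two equal halves, so we can recover $A$, $B$ and the line. Therefore $p_{2n}\geq\sqrt n\,p_n^2$. So $u_n=\sqrt{2n}\,p_n$ satisfies $u_{2n}\geq u_n^2$, and iteration gives $u_n\leq\lambda^n$. \done

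We shall also need to know that deleting a few edges loses little information.

\begin{lem}\label{lem.cut}
Let $r\geq2$ and $\mathcal{E}\subseteq\overline{\mathcal{A}}_N$. From each animal in $\mathcal{E}$, delete a set of at most $N/r$ edges, and single out one of the resulting components. Then the components can be listed, starting with that one, so that
\\
(i) at most $(er)^{N/r}$ sequences of sizes occur, and
\\
(ii) at most $(edr)^{3N/r}$ animals in $\mathcal{E}$ give the same list of translation classes.
\end{lem}
\textbf{Proof:} Given the components listed so far, take the first deleted edge that leads from one of them to an unlisted component. Here edges are ordered by the listed component, then by their site in it, then by direction. List the new component next, and call the site just reached its root.

There are at most $1+N/r$ components, so the number of size sequences is at most $\sum_{i\leq N/r}\binom Ni\leq(er)^{N/r}$. The animal is determined by the list, the roots, and the set of pairs (site, direction) that describe deleted edges. If there are $j\geq1$ roots, they can be chosen in at most $(N/j)^j\leq(er)^{N/r}$ ways. The pairs can be chosen in at most $\sum_{i\leq2N/r}\binom{2dN}i\leq(edr)^{2N/r}$ ways. \done

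\section{The diameter of a branched polymer}\label{sec.diam}

We cut a long path at many edges. By Lemma \ref{lem.madras}, each piece of size at least $M$ gains a factor $M^{-1/2}$ in the count. Against this we must record the sizes of the pieces and their points of attachment. We shall choose the cuts so that the cost of doing so, per piece, does not depend on $M$.

\subsection{Trees}

Let $v_1,\ldots,v_n$ be a path in an $N$-site tree. The \textit{rib} $R_i$ is the component of $v_i$ after the edges of the path are deleted. Put $s_i=|R_i|$, $y_0=0$ and $y_k=s_1+\cdots+s_k$. For $1\leq k<n$, \textit{cut $k$} is the edge $v_kv_{k+1}$. Define
\[
x_{k,i}=\begin{cases}s_i/(y_{i-1}-y_k)&\hbox{if }i>k+1,\\ s_i/(y_k-y_i)&\hbox{if }i<k,\end{cases}
\qquad
b_k=(s_ks_{k+1})^2\prod_{i\neq k,k+1}(1+x_{k,i}^2).
\]
Thus $x_{k,i}$ compares the size of $R_i$ with the total size of the ribs between it and the cut. The quantity $b_k$ will measure the cost of recording cut $k$. The next lemma shows that most cuts are cheap. The numbers $\mu_k$ in its proof form Kerov's transition measure of two interlacing sequences \cite{Ker}.

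\begin{lem}\label{lem.kerov}
$\sum_{k=1}^{n-1}b_k^{1/14}\leq2N$.
\end{lem}
\textbf{Proof:} Let $c_i=(y_{i-1}+y_i)/2$. The function $\prod_{i=1}^n(t-c_i)\big/\prod_{l=0}^n(t-y_l)$ has residue
\[
\mu_k=\prod_{i>k}\frac{c_i-y_k}{y_i-y_k}\;\prod_{i\leq k}\frac{y_k-c_i}{y_k-y_{i-1}}\;>\;0
\]
at $t=y_k$. It is asymptotic to $1/t$ at infinity, so $\sum_k\mu_k=1$.

Let $1\leq k<n$. The factors with $i=k$ and $i=k+1$ equal $1/2$. The square of any other factor is $(1+u(x))/(1+x)$, where $x=x_{k,i}$ and $u(x)=x^2/(4+4x)$. By telescoping,
\[
\prod_{i\neq k,k+1}(1+x_{k,i})=\frac{y_k(N-y_k)}{s_ks_{k+1}}\leq\frac{N^2}{4s_ks_{k+1}} .
\]
Hence $(2N\mu_k)^2\geq s_ks_{k+1}\prod_i(1+u(x_{k,i}))$. For $x\geq0$,
\[
(1+u(x))^7\;\geq\;1+7u(x)+21u(x)^2\;=\;1+x^2\,\frac{28+28x+21x^2}{16(1+x)^2}\;\geq\;1+x^2,
\]
since $12-4x+5x^2>0$. Therefore $(2N\mu_k)^{14}\geq b_k$, and we sum over $k$. \done

Next we define a probability distribution $Q_P$ on the sites of any tree $P$, depending only on its translation class. Root $P$ at a centroid, that is, at a site whose removal leaves components of size at most $|P|/2$. Let $\nu(v)$ count the descendants of $v$, including $v$, and put
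\[
\zeta(v)=1+\sum_{v'\text{ child of }v}\nu(v')^2\;\leq\;\nu(v)^2 .
\]
Start a walk at the root. At $v$, it stops with probability $1/\zeta(v)$, and it moves to the child $v'$ with probability $\nu(v')^2/\zeta(v)$. Let $Q_P$ be the law of the site where it stops. The walk visits $v$ with probability at least $(\nu(v)/|P|)^2$, and so $Q_P(v)\geq|P|^{-2}$.

\begin{lem}\label{lem.mark}
Let $P$ and $P'$ be subtrees formed by runs of consecutive ribs, with $P$ ending at $R_k$ and $P'$ starting at $R_{k+1}$. Then $Q_P(v_k)\,Q_{P'}(v_{k+1})\geq1/(64b_k)$.
\end{lem}
\textbf{Proof:} By symmetry, it suffices to show that
\begin{equation}\label{eq.mark}
Q_{P'}(v_{k+1})\;\geq\;\frac1{8s_{k+1}^2}\prod_{i>k+1}\frac1{1+x_{k,i}^2}.
\end{equation}
Let the root of $P'$ lie in $R_j$. The ribs of $P'$ after $R_j$ form a connected set that avoids the root, so $y_j-y_k\geq|P'|/2$. If $j=k+1$, then $Q_{P'}(v_{k+1})\geq|P'|^{-2}\geq(2s_{k+1})^{-2}$.

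Otherwise, $\nu(v_i)=y_i-y_k$ for $k<i<j$. The walk visits $v_{j-1}$ with probability at least
\[
\left(\frac{y_{j-1}-y_k}{2(y_j-y_k)}\right)^2=\frac1{4(1+x_{k,j})^2}\;\geq\;\frac1{8(1+x_{k,j}^2)} .
\]
For $k+1<i<j$ we have $\zeta(v_i)\leq\nu(v_{i-1})^2+s_i^2$, so the walk moves from $v_i$ to $v_{i-1}$ with probability at least $1/(1+x_{k,i}^2)$. At $v_{k+1}$ it stops with probability at least $s_{k+1}^{-2}$. This proves (\ref{eq.mark}). \done

\pf{Proof of Theorem \ref{thm.diam}(a)}
Let $M$ be a positive integer to be chosen, and put $m=\lfloor N/(2KM)\rfloor$. Suppose that $m\geq1$. Consider a tree with a path of at least $N/K$ edges. Call cut $k$ \textit{good} if $b_k\leq(4K)^{14}$. By Lemma \ref{lem.kerov}, more than $N/(2K)$ cuts are good. So we can choose $m+1$ good cuts whose values of $y_k$ are congruent modulo $M$.

Deleting these edges leaves pieces $P_0,\ldots,P_{m+1}$, and the $m$ middle pieces have sizes divisible by $M$. Up to translation, the tree is determined by the following data.

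(\textit{i}) The sizes of the pieces. There are at most $N\binom{\lfloor N/M\rfloor}m\leq N(4eK)^m$ choices.

(\textit{ii}) The pieces, up to translation. By Lemma \ref{lem.madras}, there are at most $\lambda^NM^{-m/2}$ choices for given sizes.

(\textit{iii}) The directions of the deleted edges. There are at most $(2d)^{m+1}$ choices.

(\textit{iv}) The $2(m+1)$ endpoints of the deleted edges, each as a site of its piece. Given the pieces, the product of the corresponding laws $Q_{P_j}$ is a probability distribution on such lists of sites. By Lemma \ref{lem.mark}, every list that occurs has probability at least $(64(4K)^{14})^{-(m+1)}$. So at most $(64(4K)^{14})^{m+1}$ lists occur.

Thus, for a constant $C_0=C_0(d)$, the number of trees in $\overline{\mathcal{T}}_N$ with diameter at least $N/K$ is at most
\[
C_0NK^{14}\lambda^N\left(C_0K^{15}M^{-1/2}\right)^m .
\]
Taking $M=\lceil4C_0^2K^{30}\rceil$ bounds this by $C_0N^{15}\lambda^N2^{-m}$, a bound that also holds when $m=0$. Here $m\geq cN/K^{31}-1$. Janse van Rensburg \cite{JvR} proved that $t_N\geq\lambda^Ne^{-C\log^2N}$ for $N\geq2$, so the probability bound follows from (\ref{eq.transfer}). For the expectation, take $K=N^{0.03}$. \done

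\subsection{Animals}

In an animal, the two sides of a cut may be joined by further edges. We first treat animals that stay close to a geodesic. All distances in this subsection are graph distances.

\begin{lem}\label{lem.thin}
Let $0<\epsilon<1$ and let $t\geq1$ be an integer. There is a $c(t)>0$, depending also on $\epsilon$ and $d$, such that the following holds for all large $N$ and all $N'\leq N$. At most $\lambda^{N'}e^{-c(t)N}$ animals in $\overline{\mathcal{A}}_{N'}$ have a geodesic of length at least $\epsilon N$ with at most $\epsilon N/20$ sites at distance greater than $t$ from it.
\end{lem}
\textbf{Proof:} Let $v_0,\ldots,v_n$ be the geodesic. Give each other site a parent that is one step closer to the geodesic. Let $R_i$ consist of $v_i$ and its descendants, and let $h_i$ be the height of this family tree. Then $\sum_i(h_i-t)_+\leq\epsilon N/20$. Here cut $k$ is the edge $v_{k-1}v_k$. Call it \textit{good} if
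\[
h_i\leq t+|i-k|/4\qquad\hbox{for all }i .
\]
The index $i$ spoils at most $8(h_i-t)_+$ cuts, so more than $\epsilon N/2$ cuts are good. Good cuts have two properties.

(\textit{i}) Let $k$ be good, and let an edge join $x\in R_i$ to $y\in R_j$, where $i<k\leq j$. Since the path is a geodesic,
\[
j-i\;\leq\;h_i+h_j+1\;\leq\;2t+1+(j-i)/4 .
\]
Hence $j-i\leq4t$ and $h_i,h_j\leq2t$. So $x$ and $y$ are within distance $6t$ of $v_k$.

(\textit{ii}) Let $k<l$ be good, and let $P$ be the subgraph of the animal induced on $R_k\cup\cdots\cup R_{l-1}$. Let $x\in R_i$ and $y\in R_j$, with $i\leq j$, realize the diameter of $P$. Then
\[
l-k-1\;\leq\;h_i+h_j+j-i\;\leq\;2t+l-k-\tfrac34\big[(i-k)+(l-j)\big].
\]
Hence $(i-k)+(l-j)\leq4t$. So $x$ is within distance $6t$ of $v_k$, and $y$ is within distance $6t$ of $v_{l-1}$.

Let $m=\lfloor\epsilon N/(2M)\rfloor$. Choose $m+1$ good cuts $k$ for which the numbers $\sum_{i<k}|R_i|$ are congruent modulo $M$. They divide the animal into $m+2$ connected induced pieces. For large $N$, there are at most $N(4e/\epsilon)^m$ choices of sizes, and then at most $\lambda^{N'}M^{-m/2}$ choices of pieces.

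By (\textit{ii}), the number of choices for the ends of the geodesic in a given middle piece is bounded in terms of $t$ and $d$. The two outer pieces contribute a factor of at most $N^2$. These sites and the directions of the cuts fix the relative positions of the pieces. By (\textit{i}), the edges between different pieces then have a bounded number of choices per cut.

The total count is at most $C_0N^3\lambda^{N'}(C_0M^{-1/2})^m$, where $C_0$ depends only on $\epsilon$, $t$ and $d$. Take $M\geq4C_0^2$. \done

\pf{Proof of Theorem \ref{thm.diam}(b)}
We may assume that $\epsilon<1$. Put $J=\lceil20/\epsilon\rceil$ and $\ell_0=1$. Choose integers $\ell_1<\cdots<\ell_J$ in turn, so large that $r_j=(\ell_{j+1}-\ell_j)/(2d)$ satisfies
\[
r_j\geq2\qquad\hbox{and}\qquad(edr_j)^{4/r_j}\leq e^{c(\ell_j)/2}.
\]
Consider an $N$-site animal with a geodesic of length at least $\epsilon N$. Define the \textit{level} of a site to be its distance from the geodesic. For some $j<J$, at most $\epsilon N/20$ sites have levels in $(\ell_j,\ell_{j+1}]$. Some level $\ell$ in this interval contains at most $N/(\ell_{j+1}-\ell_j)$ sites.

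Delete the edges between levels $\ell$ and $\ell+1$. There are at most $N/r_j$ of them. The component of the geodesic consists of the levels up to $\ell$, so it is counted by Lemma \ref{lem.thin} with $t=\ell_j$. Apply Lemma \ref{lem.cut}, using $a_n\leq\lambda^n$ for the other components. The number of our animals, up to translation, is at most $\sum_{j<J}\lambda^Ne^{-c(\ell_j)N/2}$. Since $a_N=\lambda^Ne^{-o(N)}$, the result follows from (\ref{eq.transfer}). \done

\pf{Proof of Theorem \ref{thm.main}(a)}
As noted in \cite{M22}, a planar embedding with $\sigma$ sites on a line has two sites at graph distance at least $\sigma-1$. Hence $\Sigma^X(\rho)\leq\diam\rho+1$. Apply Theorem \ref{thm.diam} and Lemma \ref{lem.alpha}. \done

\section{Animals in high dimensions}\label{sec.animals}

Throughout this section, $d$ is large and fixed. For finite $\Lambda\subset\mathbb{Z}^d$, let $\partial\Lambda$ be the set of edges with exactly one endpoint in $\Lambda$. The isoperimetric inequality says that $|\partial\Lambda|\geq2d|\Lambda|^{(d-1)/d}$.

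Call $\Lambda$ a \textit{droplet} if both it and its complement are connected. Lebowitz and Mazel \cite{LM} proved that at most $d^{64n/d}$ droplets contain the origin and have $|\partial\Lambda|=n$; see \cite{FS} for this formulation. We take $d$ so large that this bound is at most $e^{n/16}$.

\subsection{The dense phase}

A \textit{wired configuration} in a finite set $\Lambda$ is a pair $(S,\omega)$ with the following properties:
\\
$\bullet$ $S\subseteq\Lambda$ is a set of \textit{occupied} sites;
\\
$\bullet$ $\omega$ is a set of \textit{open} edges, each joining a site of $S$ to a site of $S\cup\Lambda^c$;
\\
$\bullet$ every site of $S$ is joined to $\Lambda^c$ by a path of open edges.
\\
Give this configuration the weight $z^{|S|}$, and let $Z_z(\Lambda)\geq1$ be the total weight. The letter $B$ will denote a large cube, and $\mathbb{P}_B$ the probability distribution on wired configurations in $B$ given by these weights. Define
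\[
p(z)=\limsup_{|B|\to\infty}|B|^{-1}\log Z_z(B)\;\in\;[0,\infty).
\]
Call $z>0$ \textit{stable} if $Z_z(\Lambda)\geq e^{|\partial\Lambda|/4}$ for every finite $\Lambda$.

\begin{lem}\label{lem.peierls}
If $z$ is stable, then $\mathbb{P}_B(x\notin S)\leq e^{-d/4}$ for every $x\in B$.
\end{lem}
\textbf{Proof:} Suppose that $x\notin S$, and let $V$ be the lattice component of $x$ in $B\setminus S$. The set $S\cup B^c$ is connected and is adjacent to every component of $B\setminus S$, so $V$ is a droplet.

For fixed $V$, we may insert any wired configuration in $V$ into any configuration having $V$ as such a component. The result is a wired configuration in $B$ that determines both ingredients. So $V$ occurs with probability at most $1/Z_z(V)\leq e^{-|\partial V|/4}$. Finally, $\sum_{n\geq2d}e^{n/16-n/4}\leq e^{-d/4}$ for large $d$. \done

The next lemma shows that stability improves itself.

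\begin{lem}\label{lem.shearer}
If $z$ is stable, then every finite $\Lambda$ satisfies
\[
\log Z_z(\Lambda)\;\geq\;|\partial\Lambda|/4+p(z)|\Lambda| .
\]
\end{lem}
\textbf{Proof:} Let $H$ denote Shannon entropy under $\mathbb{P}_B$, with natural logarithms.

Consider an edge at distance at least 2 from $B^c$. Its endpoints are joined by $2d-2$ edge-disjoint detours of length 3, which use $4d-2$ sites in all. Given $S$, the open edges form Bernoulli$(1/2)$ percolation conditioned on an increasing event. By Harris's inequality and Lemma \ref{lem.peierls}, some detour is open with probability at least
\[
1-4de^{-d/4}-(7/8)^{2d-2}\;\geq\;3/4 .
\]
When a detour is open, switching the edge preserves both the validity and the weight of the configuration. So the entropy of the edge, given everything else, is at least $\frac34\log2>\frac12$.

Let $\xi_x$ record the state of the site $x$ and of the $d$ edges $\{x,x+e^{(i)}\}$. Order $B$ lexicographically and put
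\[
f(x)=H(\xi_x\mid\xi_y,\ y\in B,\ y<x)+\mathbb{P}_B(x\in S)\log z .
\]
The function $f$ is bounded uniformly in $B$. The entropy of the whole configuration plus the mean of $|S|\log z$ equals $\log Z_z(B)$. Hence the chain rule gives $\sum_{x\in B}f(x)=\log Z_z(B)+o(|B|)$.

Let $\Lambda'$ be a translate of $\Lambda$ at distance at least 3 from $B^c$. The states of the sites of $\Lambda'$ and of the edges meeting $\Lambda'$ form a wired configuration in $\Lambda'$. It consists of $(\xi_x)_{x\in\Lambda'}$ and $|\partial\Lambda|/2$ further edges. Since conditioning reduces entropy, its entropy is at least
\[
\sum_{x\in\Lambda'}H(\xi_x\mid\xi_y,\ y\in B,\ y<x)+\frac{|\partial\Lambda|}4 .
\]
For any random wired configuration in $\Lambda'$, the entropy plus the mean logarithmic weight is at most $\log Z_z(\Lambda)$, by Jensen's inequality. Therefore $\log Z_z(\Lambda)\geq|\partial\Lambda|/4+\sum_{x\in\Lambda'}f(x)$. Average over $\Lambda'$, and let $B$ grow along a sequence that attains $p(z)$. \done

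\begin{lem}\label{lem.z0}
There is a stable $z_0$ with $p(z_0)=0$ and $z_0\lambda\geq1$.
\end{lem}
\textbf{Proof:} Every $z\geq e^{d/2}$ is stable, because $Z_z(\Lambda)\geq z^{|\Lambda|}$. Very small $z$ is not stable, as a one-point set shows. Stability is a closed condition, so there is a smallest stable value $z_0>0$.

Put $z=z_0e^{-p(z_0)}$. Then $Z_z(\Lambda)\geq e^{-p(z_0)|\Lambda|}Z_{z_0}(\Lambda)$, so $z$ is stable by Lemma \ref{lem.shearer}. Hence $p(z_0)=0$.

By Lemma \ref{lem.peierls} and $Z_{z_0}(B)\geq1$, the configurations in $B$ with $|S|\geq|B|/2$ have total weight at least $1/2$. Add to such a configuration the shell of sites at $\ell^\infty$-distance 1 from $B$, with all edges between these sites. This gives an animal whose translation class determines the configuration. Therefore
\[
\frac12\;\leq\sum_{|B|/2\leq n\leq|B|}\lambda^{n+o(|B|)}z_0^n ,
\]
which forces $z_0\lambda\geq1$. \done

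\subsection{Surface tension}

The \textit{hull} of an animal $A$ is the union of its set of sites with the finite components of the complement of that set. The hull is a droplet, and each of its sites that is adjacent to its complement belongs to $A$. Let $Y(\Lambda)$ be the sum of $z_0^{|A|}$ over all animals $A$ with hull $\Lambda$.

\begin{lem}\label{lem.hull}
For every droplet $\Lambda$, we have $Y(\Lambda)\leq z_0^{-1}e^{1/2}e^{-|\partial\Lambda|/4}$.
\end{lem}
\textbf{Proof:} Let $x^-$ and $x^+$ be sites of $\Lambda$ with the smallest and the largest first coordinate. Put $v=x^+-x^-+2e^{(1)}$. For a large fixed $L$, consider the vectors $jv+u$ with $j\in\mathbb{Z}$ and $u\in\{0\}\times(L\mathbb{Z})^{d-1}$. Call the translates of $\Lambda$ by these vectors \textit{copies}, and the translates of the site $x^++e^{(1)}$ \textit{links}.

Distinct copies are disjoint and not adjacent. Each link joins, by two edges, the translate of $x^+$ in one copy to the translate of $x^-$ in the next. It has no other neighbour in a copy. Thus the copies and links form infinite chains.

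Let $U$ be the set of sites of $B$ that are neither links nor in copies, and let $k$ be the number of copies contained in $B$. Then $k/|B|$ has a positive limit, and $|\partial U|\geq k(|\partial\Lambda|-2)-o(|B|)$.

Build a configuration in $B$ as follows. Take any wired configuration in $U$. In each of the $k$ copies, take any animal having that copy as its hull. Occupy all remaining sites of $B\setminus U$. Open all edges meeting $B$ that are link edges or that lie in a copy not contained in $B$.

Every site of $B\setminus U$ adjacent to $U$ is occupied, and every occupied site of $B\setminus U$ is joined to $B^c$ along its chain. So we obtain a wired configuration in $B$, and it determines the choices made. Since $z_0$ is stable,
\[
Z_{z_0}(B)\;\geq\;e^{|\partial U|/4}\,Y(\Lambda)^k\,z_0^{k+o(|B|)} .
\]
The left side is $e^{o(|B|)}$ because $p(z_0)=0$. Take $k$th roots and let $B$ grow. \done

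\pf{Proof of Theorem \ref{thm.surface} and Corollary \ref{cor.annealed}}
Summing over hulls, and using Lemmas \ref{lem.z0} and \ref{lem.hull}, we get
\[
a_n\lambda^{-n}\;\leq\;a_nz_0^n\;\leq\;z_0^{-1}e^{1/2}\sum_{j\geq2dn^{(d-1)/d}}e^{j/16-j/4}.
\]
This proves the theorem for large $n$. Lemma \ref{lem.madras} covers the remaining $n$ if we decrease $c$.

If $A$ has hull $\Lambda$, then each line parallel to $e^{(1)}$ that meets $A$ contains at least two edges of $\partial\Lambda$. Hence $\sigma(A)\leq|\partial\Lambda|/2$, and
\[
\lambda^{-N}\sum_{A\in\mathcal{A}_N^{\pen}}e^{\sigma(A)/4}\;\leq\;z_0^{-1}e^{1/2}\sum_{j\geq1}e^{j/16-j/4+j/8}\;<\;\infty .
\]
This bound does not depend on $N$, which proves the corollary. \done

\pf{Proof of Theorem \ref{thm.main}(b)}
Fix $\epsilon>0$ and an integer $r\geq2d$. Let $A$ be an $N$-site animal that has an embedding $\psi$ with $\sigma(\psi)\geq\epsilon N$. Choose a residue $a$ modulo $r$. Delete each edge of $\psi$ along which some coordinate changes between the residues $a$ and $a+1$. There are at most $dN$ edges, so for some $a$ we delete at most $dN/r$ of them.

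Each component lies in a cube of side $r$. Hence the $i$th component, of size $n_i$, has $\sigma_i\leq r^{d-1}$ sites in the surface. Therefore
\[
\sum_in_i^{(d-1)/d}\;\geq\;\sum_i\sigma_i\,r^{-(d-1)/d}\;\geq\;\epsilon N\,r^{-(d-1)/d}.
\]
Deleting the corresponding edges of $A$ gives components of the same sizes. By Lemma \ref{lem.cut} (with $r/d$ in place of $r$) and Theorem \ref{thm.surface}, the number of such $A$ in $\overline{\mathcal{A}}_N$ is at most
\[
\lambda^N\exp\left(\frac{4d\log(er)}{r}\,N-\frac{c\,\epsilon}{r^{(d-1)/d}}\,N\right).
\]
For large $r$ the exponent is a negative multiple of $N$. By (\ref{eq.transfer}), $\Pr_0(\Sigma^X\geq\epsilon N)\to0$. So $\alpha_N\to0$, and Lemma \ref{lem.alpha} applies. \done

\section{Trees in high dimensions}\label{sec.trees}

We shall flatten a tree by changing the directions of some of its edges, while preserving its projection onto most of the coordinates.

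\subsection{Flattening a tree}

Let $\eta\in(0,1/4]$ be a small constant, to be fixed below independently of $d$. Assume that $d\geq\eta^{-2}$, and put $q=\lceil\eta d\rceil$. Call the first $q$ coordinate directions \textit{vertical}, and let $\pi$ be the projection onto the other $d-q$ coordinates.

A \textit{loop} is a self-avoiding path with at least two edges whose endpoints have the same projection. An edge of a tree $T$ is \textit{free} if it is vertical and lies on no loop contained in $T$. A site $v$ of $T$ is \textit{low} if every path in $T$ starting at $v$ has at least as many free edges as edges parallel to $e^{(1)}$.

\begin{lem}\label{lem.flatten}
$\Sigma^+(T)$ is at least the number of low sites of $T$.
\end{lem}
\textbf{Proof:} Give the directed edge $(a,b)$ the score $-1$ if it is free, and the score $b_1-a_1$ otherwise. Let $h(v)$ be the largest total score of a path in $T$ ending at $v$, where the empty path is allowed. Then $h\geq0$, and $h=0$ at low sites.

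Let $a$ and $b$ be neighbours in $T$. For any site $x$, the score of the path from $x$ to $b$ minus that of the path from $x$ to $a$ is $\pm1$ if the edge is free, and $b_1-a_1$ otherwise. So $|h(b)-h(a)|\leq1$ in the first case, and $h(b)-h(a)=b_1-a_1$ in the second.

Define $\psi:T\to\mathbb{Z}^d$ as follows. An edge that is not free keeps its displacement vector. A free edge $(a,b)$ gets the vector $(h(b)-h(a))e^{(1)}$ if this is nonzero, and is made parallel to $e^{(2)}$ otherwise. After a translation, $\psi$ has first coordinate $h$ and satisfies $\pi\psi(x)=\pi x$.

Suppose that $x\neq y$ and $\psi(x)=\psi(y)$. Then $x$ and $y$ are not neighbours in $T$, and $\pi x=\pi y$. So the path between them is a loop, and has no free edge. This gives $\psi(y)-\psi(x)=y-x\neq0$, a contradiction. Thus $\psi$ is an embedding in $\{x_1\geq0\}$ that puts every low site in the surface. \done

\subsection{Estimates on paths and loops}

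Let $z_c=1/\lambda$. For a tree $S$, possibly a single site, put $W_z(S)=\sum_{T\supseteq S}z^{\|T\|}$, summed over trees $T$. Let $G_z(x)$ be the sum of $W_z(\gamma)$ over all self-avoiding paths $\gamma$ from 0 to $x$. This is the usual two-point function. We omit the subscript when $z=z_c$, and we put $g=G(0)$. We use three known results for large $d$.
\begin{itemize}
\item[(H1)] The Fourier transform of $G_z$ satisfies $|\hat G_z(k)|\leq Cd/|k|^2$ for $z<z_c$ and $k\in[-\pi,\pi]^d$, with $C$ independent of $z$ and $d$ (Hara and Slade \cite{HS90}; see also \cite{MS13}).
\item[(H2)] As $d\to\infty$, we have $2dz_c\to1/e$ and $g\to e$ (Mej\'ia Miranda and Slade \cite{MS11}).
\item[(H3)] The numbers $A_N=t_N\lambda^{-N}N^{5/2}$ converge to a positive finite limit as $N\to\infty$ (Hara and Slade \cite{HS92}).
\end{itemize}
If $T\supseteq S$, the \textit{ribs} of $T$ are its components after the edges of $S$ are deleted. Suppose that $S$ is the union of edge-disjoint subtrees $S_i$. Assigning each rib to one $S_i$ that contains its root, we see that
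\begin{equation}\label{eq.BK}
W_z(S)\leq\prod_iW_z(S_i).\qquad\hbox{Similarly,}\quad W(S)\leq g\,(z_cg)^{\|S\|}.
\end{equation}

Our first lemma passes from these weights to trees of a fixed size.

\begin{lem}\label{lem.fixed}
Let $\mathcal{S}$ be a family of trees containing the origin, and let $T$ be uniform on $\mathcal{T}_N^{\pen}$. Then
\[
\limsup_{N\to\infty}\Pr{}_0(S\subseteq T\hbox{ for some }S\in\mathcal{S})\;\leq\;\sum_{S\in\mathcal{S}}|S|^3W(S).
\]
\end{lem}
\textbf{Proof:} If $S\subseteq T$, then some rib has $k\geq N/|S|$ sites. Removing this rib, except for its root, leaves a tree $T'\supseteq S$ with $\|T'\|=N-k$. Given $T'$ and the root, there are at most $kt_k$ choices for the rib. Also $kt_k/(Nt_N)=z_c^{N-k}(N/k)^{3/2}A_k/A_N$. Hence
\[
\Pr{}_0(S\subseteq T)\;\leq\;|S|^{5/2}\,W(S)\sup_{k\geq N/|S|}A_k/A_N .
\]
By (H3), the supremum is bounded, and it tends to 1 for each $S$. If the sum in the lemma is finite, the result follows by dominated convergence. \done

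Let $D$ be the uniform distribution on the $2d$ unit vectors. For each fixed $j$ and all large $d$, we claim that
\begin{equation}\label{eq.diagrams}
(D*G^{*4})(0)\leq Cd^{-1/2},\qquad\sum_{x:\,\pi x=0}(D*D*G^{*j})(x)\leq C_j\eta^2,
\end{equation}
with constants independent of $d$ and $\eta$. By monotone convergence it is enough to prove this for $z<z_c$. With normalized Lebesgue measure, the two quantities are $\int\hat D\hat G_z^4$ over $[-\pi,\pi]^d$, and $\int\hat D^2\hat G_z^j$ over $\{0\}^q\times[-\pi,\pi]^{d-q}$.

On the first domain, $\int\hat D^2=1/(2d)$. On the second, $\hat D=q/d+d^{-1}\sum_{i>q}\cos k_i$, so $\int\hat D^4\leq8(q/d)^4+24d^{-2}\leq C\eta^4$. On either domain, $\int(d/|k|^2)^s$ is bounded uniformly in large $d$, for fixed $s$. To see this, group the coordinates into blocks of size $2s+1$ and use the convexity of $t\mapsto t^{-s}$. Now (H1) and the Cauchy--Schwarz inequality give (\ref{eq.diagrams}).

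The next proof adapts the differential inequality of Aizenman and Newman \cite{AN}.

\begin{lem}\label{lem.gap}
Let $\chi_z(w)=\sum_\gamma W_z(\gamma)w^{\|\gamma\|}$, summed over all self-avoiding paths starting at 0. For large $d$ and $0<w<1$, we have $\chi(w)\leq4/(1-w)$.
\end{lem}
\textbf{Proof:} Take $z<z_c$, so that $\chi_z(1)<\infty$. The derivative $\chi_z'(w)$ counts trees with a path and a marked edge on that path. Translate the marked edge to $(0,u)$ and delete it. This leaves two disjoint trees, one with a path starting at 0 and one with a path starting at $u$. Without the disjointness condition, the total weight would be $2dz\chi_z(w)^2$.

By (\ref{eq.BK}), applied at the branch point, the first trees that contain a given site $x$ have total weight at most $(G*G)(x)\chi_z(w)$. Similarly, the second trees that contain $x$ have total weight at most $(G*G)(x-u)\chi_z(w)$. Subtracting the intersecting pairs gives
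\[
\chi_z'(w)\;\geq\;2dz\left(1-(D*G^{*4})(0)\right)\chi_z(w)^2\;\geq\;\chi_z(w)^2/4
\]
for large $d$ and $z$ close to $z_c$, by (H2) and (\ref{eq.diagrams}). Integrate from $w$ to 1, and let $z\uparrow z_c$. \done

\begin{lem}\label{lem.loops}
Let $\Gamma(s)$ be the sum of $\|L\|^3W(L)$ over all pairs $(L,I)$, up to translation, where $L$ is an oriented loop and $I$ is a subpath of $L$ with at least $s\geq1$ edges. For large $d$, we have $\Gamma(s)\leq C_1\eta^2s^{-20}$, where $C_1$ is an absolute constant.
\end{lem}
\textbf{Proof:} There are at most $\|L\|^2$ choices of $I$, so $\Gamma(s)\leq s^{-20}\sum_L\|L\|^{25}W(L)$. Up to a constant factor, $\|L\|^{25}$ is at most the number of ways to split $L$ into its first two edges and 26 further paths, which may be empty. By (\ref{eq.BK}), the sum is at most a constant times
\[
(2dz_cg^2)^2\sum_{x:\,\pi x=0}(D*D*G^{*26})(x).
\]
Now use (H2) and (\ref{eq.diagrams}). \done

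\subsection{Most sites are low}

\textbf{Proof of Theorem \ref{thm.flat}:}
Fix $\eta$ so small that $384\,e\,C_1\eta\leq1/2$. Let $T$ be uniform on $\mathcal{T}_N^{\pen}$. The probability that the origin is low equals the expected fraction of low sites. By Lemma \ref{lem.flatten}, it therefore suffices to show that
\begin{equation}\label{eq.low}
\limsup_{N\to\infty}\Pr{}_0(0\hbox{ is not low})\leq\epsilon\qquad\hbox{for large }d .
\end{equation}
If 0 is not low, then some path $\gamma\subseteq T$ starting at 0 has more edges parallel to $e^{(1)}$ than free edges. Let $r=\|\gamma\|$, and let $r_0$ be a large constant. A vertical edge that is not free lies on a loop, so one of the following cases holds.
\begin{itemize}
\item[I.] $r\leq r_0$, and $\gamma$ has an edge parallel to $e^{(1)}$.
\item[II.] $r>r_0$, and $\gamma$ has fewer than $\eta r/2$ vertical edges or more than $\eta r/4$ edges parallel to $e^{(1)}$.
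\item[III.] $r>r_0$, and at least $\eta r/4$ edges of $\gamma$ lie on loops contained in $T$.
\end{itemize}
In each case we choose a subtree $S$ of $T$ and bound the sum in Lemma \ref{lem.fixed}.

In Cases I and II, take $S=\gamma$. By (\ref{eq.BK}), the $r$-step paths with a given property have total weight at most $g(2dz_cg)^r$ times the probability that an $r$-step simple random walk has that property. For large $d$ we have $g\leq3$, $2dz_cg\leq e^{\eta^2/64}$ and $1/d\leq\eta/8$. So Case I contributes at most $C(r_0)/d$. In Case II, Hoeffding's inequality bounds the random walk probability by $2e^{-\eta^2r/32}$, so the contribution is at most
\begin{equation}\label{eq.II}
\sum_{r>r_0}6(r+1)^3e^{-\eta^2r/64}.
\end{equation}

Consider Case III. A loop of $T$ that shares an edge with $\gamma$ meets it in a subpath, which we call its \textit{trace}. Say that the trace has \textit{class} $k\geq0$ if its length is in $[2^k,2^{k+1})$. For some $k$, the traces of class $k$ cover at least $\eta r2^{-k-3}$ edges. On the other hand, they cover at most $6\cdot2^k$ edges for each member of a maximal vertex-disjoint family of them. So we can find
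\[
m=\lceil\eta r4^{-k}/48\rceil
\]
vertex-disjoint traces of class $k$. The corresponding loops $L_1,\ldots,L_m$ are disjoint because $T$ is a tree. List them in order along $\gamma$, and orient them consistently with $\gamma$.

Take $S=\gamma\cup L_1\cup\cdots\cup L_m$. This is the edge-disjoint union of the loops and $m+1$ subpaths of $\gamma$ of total length at most $r$. Also $|S|\leq(r+1)\prod_i\|L_i\|$. By (\ref{eq.BK}), the contribution of a given pair $(r,k)$ is at most
\[
(r+1)^3\,\Gamma(2^k)^m\,w^{-r}\chi(w)^{m+1}\qquad\hbox{for any }w\in(0,1).
\]
Choose $w=r/(r+m)$. Then $w^{-r}\leq e^m$, and $\chi(w)\leq8r/m$ by Lemma \ref{lem.gap}. By Lemma \ref{lem.loops} and our choice of $\eta$,
\[
8e\,\frac rm\,\Gamma(2^k)\;\leq\;384\,e\,C_1\eta\,2^{-18k}\;\leq\;2^{-1-18k}.
\]
So the contribution of $(r,k)$ is at most $8(r+1)^4\,2^{-m}2^{-18k}$. Sum separately over $2^k\leq r^{1/3}$, where $m\geq\eta r^{1/3}/48$, and over $2^k>r^{1/3}$. This shows that Case III contributes at most
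\begin{equation}\label{eq.III}
\sum_{r>r_0}16(r+1)^4\left(2^{-\eta r^{1/3}/48}+r^{-6}\right).
\end{equation}

The series (\ref{eq.II}) and (\ref{eq.III}) converge and do not depend on $d$. Choose $r_0$ so that their sum is at most $\epsilon/2$. Then take $d$ so large that $C(r_0)/d\leq\epsilon/2$. Lemma \ref{lem.fixed} now gives (\ref{eq.low}). \done

\pf{Proof of Theorem \ref{thm.main}(c)}
For $X=\pen$, Theorem \ref{thm.flat} gives $\liminf\alpha_N\geq1-\epsilon$.

For $X=+$, adding the edge from 0 to $-e^{(1)}$ maps $\mathcal{T}_N^+$ injectively into the translation classes of trees with $N+1$ sites. So $|\mathcal{T}_N^+|\leq t_{N+1}$. Since $\overline{\mathcal{T}}_N\subseteq\mathcal{T}_N^+$, and $t_{N+1}/t_N\to\lambda$ by (H3), we get $\liminf\alpha_N\geq(1-\epsilon)/\lambda$.

In both cases $N^{-1}\log|\mathcal{T}_N^X|\to\log\lambda$, so all the assertions follow from Lemma \ref{lem.alpha}. \done

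\section{Discussion}\label{sec.disc}

We have determined whether quenched trees and animals adsorb when $d=2$ and when $d\geq d_0$. In the cases with no adsorption, the limit of $F_N^Q(\beta)-F_N^Q(0)$ exists for every $\beta$. In these cases the quenched and annealed critical points also differ, since the annealed one is finite \cite{M22}.

The range $3\leq d<d_0$ remains open, and we have not computed $d_0$. The difficulty in three dimensions can be seen from the inequality $\Sigma^X(\rho)\leq(\diam\rho+1)^{d-1}$. By Lemma \ref{lem.alpha}, a proof that $\beta_c^Q<\infty$ for $d=3$ would show that the expected diameter is at least a constant times $\sqrt N$ for infinitely many $N$. We know of no lower bound of this strength.

The exponent $0.97$ is far from the value suggested by simulation, and we have not tried to optimize it. For animals, our proof does not give a power-law bound, because of the cost of recording the extra edges that cross a cut.

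Finally, Section \ref{sec.animals} depends on counting animals by sites, so that an edge closing a cycle costs nothing. It says nothing about animals counted by edges.

\end{document}
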